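\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathsf{P}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of smoothness for random switching]{A short proof of smoothness of invariant densities for random switching on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakhtin, Hurth, Lawley and Mattingly proved that Poissonian switching between two transversal flows on the two-dimensional torus, each with a smooth positive invariant density and without periodic orbits, produces a smooth invariant density at every switching rate. We give a short, self-contained proof that does not use the assumption on periodic orbits. One change of coordinates straightens the orbits of both flows, and smoothness then follows by differentiating the stationary equation once.
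\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Bakhtin, Hurth, Lawley and Mattingly~\cite{BHLM}. In that theorem, a point on the torus $\T^2$ alternates, at the times of a Poisson process, between two transversal flows, each of which preserves a smooth positive density and has no periodic orbits. The conclusion is that the stationary law has a $C^\infty$ density, however slow the switching may be.

Switching systems belong to the class of piecewise deterministic Markov processes~\cite{Davis}. Their invariant measures are unique and absolutely continuous when a H\"ormander condition holds at an accessible point, see~\cite{BH} and~\cite{BLMZ}. Further regularity depends on the dynamics. Contraction can create singularities when switching is slow~\cite{BHM,BHLM2}, whereas fast switching yields any prescribed finite number of derivatives under a suitable bracket condition~\cite{BTfast}.

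We know of two earlier proofs of the theorem on the torus. The original one represents each flow as a special flow over a rotation and deduces polynomial bounds on its derivatives of all orders. It then integrates by parts in the switching times, again at all orders, to show that a transfer operator is smoothing. The second proof is due to Bena\"im and Tough~\cite[Section~4.3]{BT}. They split a Markov kernel into a part that creates regularity and a remainder that preserves it. The remainder is controlled through spectral radii of transfer operators on $C^k$, which are estimated in terms of expansion rates and Lyapunov exponents. Their result is more general than that of~\cite{BHLM}, since the flows need not preserve densities, and we do not reprove that extension.

Both proofs have to control the growth in time of the derivatives of the flows. Our observation is that the hypotheses allow one to replace the flows by translations: the two invariant densities provide global coordinates in which one vector field is horizontal and the other is vertical. In these coordinates, the stationary equation has constant coefficients in its principal part. Differentiating it once gives an identity that raises the Sobolev regularity of a solution by one unit, and the same identity serves at every order. Apart from calculus on manifolds, we use only basic properties of periodic Sobolev spaces. Even absolute continuity is a conclusion of the argument rather than an input.

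Several ingredients have classical sources. That a single fixed-point-free flow on $\T^2$ with a smooth positive invariant density is a time change of a linear flow goes back to Kolmogorov~\cite{Kolmogorov}; see also~\cite{Tassa}. To straighten two flows at once, we borrow the commuting-flows argument from the proof of the Liouville--Arnold theorem~\cite[\S 49]{Arnold}. Formula~\eqref{eq:inverse} below is the method of characteristics, and it plays the role of the integral equations in~\cite{BHM} and~\cite{BHLM}. For one-dimensional switching systems, regularity is derived from the distributional stationary equation in~\cite{Hahn}. Smoothing effects for first-order hyperbolic systems in other settings are surveyed in~\cite{Kmit}.

The paper is organized as follows. Section~\ref{sec:system} contains the setting and the theorem, and Section~\ref{sec:idea} explains the mechanism. The coordinates are introduced in Section~\ref{sec:straight} and the stationary equation in Section~\ref{sec:equation}. We prove the theorem in Section~\ref{sec:smooth} and construct the coordinates in Section~\ref{sec:proof_straight}.

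\section{The switching system}\label{sec:system}

Let $u_0$ and $u_1$ be smooth, that is $C^\infty$, vector fields on $\T^2=\R^2/\Z^2$, with flows $\Phi_0^t$ and $\Phi_1^t$. Fix $\lambda>0$. Let $(A_t)_{t\ge0}$ be the Markov chain on $\{0,1\}$ that changes its state at rate $\lambda$, and let $(X_t)_{t\geq 0}$ be the continuous path that solves
\[
\dot X_t=u_{A_t}(X_t)
\]
between the jumps of $A$. The pair $(X,A)$ is a Markov process on $\T^2\times\{0,1\}$, and we write $(\Pp^t)_{t\ge0}$ for its semigroup. An \emph{invariant measure} is a probability measure $\mu$ with $\mu\Pp^t=\mu$ for all $t\ge0$. One exists by the Krylov--Bogolyubov theorem. Its marginals are the measures $\mu_i=\mu(\,\cdot\times\{i\})$ on $\T^2$.

We use two hypotheses.

\smallskip
\noindent\textbf{Condition A$'$.} For $i=0,1$, the flow $\Phi_i$ preserves a measure with a smooth, everywhere positive density $m_i$. By Liouville's formula, this means $\dv(m_iu_i)=0$.

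\smallskip
\noindent\textbf{Condition B.} $\det(u_0(x),u_1(x))\ne0$ for every $x\in\T^2$.
\smallskip

Condition~B is the same as in~\cite{BHLM}. Condition~A of that paper consists of Condition~A$'$ together with the absence of fixed points and periodic orbits. The following statement therefore contains \cite[Theorem~1]{BHLM}.

\begin{theorem}\label{thm:main}
Assume Conditions A$'$ and B. For every $\lambda>0$ and every invariant measure $\mu$, the marginals $\mu_0$ and $\mu_1$ have $C^\infty$ densities with respect to Lebesgue measure.
\end{theorem}

\section{The basic idea}\label{sec:idea}

In suitable coordinates, certain smooth positive multiples $\nu_i$ of the marginals $\mu_i$ satisfy
\[
(\partial_0+b_0)\nu_0=b_1\nu_1,\qquad (\partial_1+b_1)\nu_1=b_0\nu_0,
\]
where $b_0$ and $b_1$ are smooth and positive. We want all four first derivatives to be as regular as the pair $(\nu_0,\nu_1)$ itself. For $\partial_0\nu_0$ and $\partial_1\nu_1$, the equations say exactly that. For $\partial_1\nu_0$, we apply $\partial_1$ to the first equation. The only other derivative of an unknown that appears is $\partial_1\nu_1$, which is already under control. It remains to invert $\partial_0+b_0$. This costs no regularity, because the inverse is an exponentially weighted integral of translations. The derivative $\partial_0\nu_1$ is treated symmetrically.

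\section{Straightening the deterministic flows}\label{sec:straight}

On a torus $M=\R^2/\Lambda$, where $\Lambda$ is a lattice of rank two, we denote the coordinates by $y=(y_0,y_1)$, the standard basis vectors by $e_0,e_1$, and the corresponding constant vector fields by $\partial_0,\partial_1$.

\begin{lemma}\label{lem:straight}
Under Conditions A$'$ and B, there are a lattice $\Lambda$, smooth positive functions $a_0,a_1$ on $M=\R^2/\Lambda$, and a smooth diffeomorphism $\T^2\to M$ that carries $u_0$ to $a_0\partial_0$ and $u_1$ to $a_1\partial_1$.
\end{lemma}

We prove this in Section~\ref{sec:proof_straight}. A diffeomorphism preserves the class of measures with smooth densities. In the next two sections, we may therefore work on $M$ and assume that $u_i=a_i\partial_i$.

\section{A differential equation for invariant measures}\label{sec:equation}

Let $\mu$ be an invariant measure. Define finite measures $\nu_i$ and smooth positive functions $b_i$ on $M$ by
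\[
\nu_i=a_i\mu_i,\qquad b_i=\lambda/a_i .
\]
Thus $b_i$ is the rate of switching per unit of distance traveled in the direction $e_i$.

\begin{lemma}\label{lem:equation}
For $i\in\{0,1\}$ and $j=1-i$, we have, in the sense of distributions,
\begin{equation}\label{eq:stationary}
(\partial_i+b_i)\nu_i=b_j\nu_j .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi\in C^\infty(M)$ and set $F(y,i)=\psi(y)$, $F(y,j)=0$. During $[0,t]$, the point moves a distance $O(t)$. There is exactly one switch with probability $\lambda t+O(t^2)$, and more than one with probability $O(t^2)$. Hence, uniformly in $y$,
\begin{align*}
\Pp^tF(y,i)&=\psi(y)+t\,(a_i\partial_i\psi-\lambda\psi)(y)+O(t^2),\\
\Pp^tF(y,j)&=\lambda t\,\psi(y)+O(t^2).
\end{align*}
Dividing the identity $\int(\Pp^tF-F)\,d\mu=0$ by $t$ and letting $t\downarrow0$ gives
\[
\int(\lambda\psi-a_i\partial_i\psi)\,d\mu_i=\int\lambda\psi\,d\mu_j .
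\]
This is~\eqref{eq:stationary} tested against $\psi$.
\end{proof}

\section{Smoothness through differentiation}\label{sec:smooth}

Let $\Lambda^*=\{\xi\in\R^2:\xi\cdot\ell\in2\pi\Z\text{ for all }\ell\in\Lambda\}$. For $n\in\Z$, the Sobolev space $H^n$ consists of the distributions $f$ on $M$ whose Fourier coefficients satisfy
\[
\|f\|_n^2=\sum_{\xi\in\Lambda^*}(1+|\xi|^2)^n\,|\hat f(\xi)|^2<\infty .
\]
Every distribution lies in some $H^n$, and $\bigcap_nH^n=C^\infty(M)$. Finite measures have bounded Fourier coefficients, so they lie in $H^{-2}$. It is immediate from the definition that translations form a strongly continuous group of isometries of $H^n$, and that
\begin{equation}\label{eq:step}
\|f\|_{n+1}^2=\|f\|_n^2+\|\partial_0f\|_n^2+\|\partial_1f\|_n^2 .
\end{equation}
Finally, for smooth $w$, the Leibniz rule (if $n\ge0$) and duality (if $n<0$) give
\begin{equation}\label{eq:product}
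\|wf\|_n\le C_n\|w\|_{C^{|n|}}\|f\|_n .
\end{equation}

\subsection{Integration along lines}

The next lemma contains the only estimate that we need.

\begin{lemma}\label{lem:inverse}
Let $b\in C^\infty(M)$ be positive, $i\in\{0,1\}$ and $n\in\Z$. If $f$ is a distribution on $M$ and $g=(\partial_i+b)f$ belongs to $H^n$, then $f\in H^n$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $S_t$ be the translation $S_th(y)=h(y-te_i)$, and put
\[
w_t(y)=\exp\Big(-\int_0^tb(y-se_i)\,ds\Big).
\]
The integral in the exponent is at least $\beta t$, where $\beta=\min b>0$, and each of its $y$-derivatives is bounded by a constant times $t$. Hence $\|w_t\|_{C^k}=O\big((1+t)^ke^{-\beta t}\big)$ for every $k\ge 0$. By~\eqref{eq:product}, for every $r\in\Z$ there is a constant $K_r$ such that
\begin{equation}\label{eq:decay}
\|w_tS_th\|_r\le K_r\,e^{-\beta t/2}\|h\|_r,\qquad h\in H^r,\ t\ge0 .
\end{equation}
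Choose $r\le n$ with $f\in H^{r+1}$. The curve $t\mapsto w_tS_tf$ is continuously differentiable in $H^r$, and
\[
\frac{d}{dt}\,(w_tS_tf)=-w_tS_t(bf)-w_tS_t(\partial_if)=-w_tS_tg .
\]
This curve starts at $f$ and, by~\eqref{eq:decay}, tends to $0$ in $H^r$ as $t\to\infty$. Therefore,
\begin{equation}\label{eq:inverse}
f=\int_0^\infty w_tS_tg\,dt .
\end{equation}
Since $g\in H^n$, estimate~\eqref{eq:decay} shows that the integral converges absolutely in $H^n$.
\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The finite measures $\nu_0,\nu_1$ lie in $H^{-2}$. Suppose that both lie in $H^n$ for some $n\in\Z$. By~\eqref{eq:stationary}, so do $\partial_0\nu_0$ and $\partial_1\nu_1$. Now let $i\in\{0,1\}$ and $j=1-i$. Applying $\partial_j$ to~\eqref{eq:stationary}, we obtain
\[
(\partial_i+b_i)\,\partial_j\nu_i=b_j\,\partial_j\nu_j+(\partial_jb_j)\,\nu_j-(\partial_jb_i)\,\nu_i .
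\]
Every term on the right lies in $H^n$, so $\partial_j\nu_i\in H^n$ by Lemma~\ref{lem:inverse}. Thus all first derivatives of $\nu_0$ and $\nu_1$ lie in $H^n$, and~\eqref{eq:step} gives $\nu_0,\nu_1\in H^{n+1}$. By induction, $\nu_i\in\bigcap_nH^n=C^\infty(M)$. Hence $\mu_i=\nu_i/a_i$ has a smooth density.
\end{proof}

\begin{remark}
The proof does not use uniqueness of $\mu$, which is known from~\cite{BH,BLMZ}. It can also be read off from~\eqref{eq:inverse}, along with positivity of the densities. Let $(\nu_0,\nu_1)$ be a smooth nonnegative solution of~\eqref{eq:stationary} with $\nu_i(y)=0$ for some $i$ and $y$. Then~\eqref{eq:inverse} forces $\nu_j(y-te_i)=0$ for all $t\ge0$, and in turn $\nu_i(y-te_i-se_j)=0$ for all $s,t\ge0$. A quadrant projects onto all of $M$, so $\nu_i\equiv0$, and $\nu_j\equiv0$ by~\eqref{eq:stationary}. Invariant densities are therefore strictly positive. If $\nu$ and $\nu'$ come from two invariant measures and $c=\min_{i,y}\nu_i(y)/\nu_i'(y)$, then $\nu-c\nu'$ is a nonnegative solution with a zero. Hence $\nu=c\nu'$, and normalization gives $c=1$.
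\end{remark}

\begin{remark}
If the process leaves the state $i$ at a smooth positive rate $\lambda_i$ that depends on the position, then~\eqref{eq:stationary} holds with $b_i=\lambda_i/a_i$. The rest of the proof is unchanged.
\end{remark}

\section{Proof of the straightening lemma}\label{sec:proof_straight}

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
For a vector field $z=(z_1,z_2)$ on $\T^2$, the one-form $\det(z,\cdot\,)=z_1\,dx_2-z_2\,dx_1$ has exterior derivative $(\dv z)\,dx_1\wedge dx_2$. By Condition~A$'$, the forms
\[
\omega_0=\pm\det(m_1u_1,\cdot\,),\qquad \omega_1=\pm\det(m_0u_0,\cdot\,)
\]
are therefore closed. By Condition~B, the functions $a_i=\omega_i(u_i)$ vanish nowhere, and we choose the signs so that both are positive. The vector fields $v_i=u_i/a_i$ satisfy $\omega_i(v_k)=\delta_{ik}$. Consequently, for $i=0,1$,
\[
0=d\omega_i(v_0,v_1)=v_0\big(\omega_i(v_1)\big)-v_1\big(\omega_i(v_0)\big)-\omega_i([v_0,v_1])=-\omega_i([v_0,v_1]).
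\]
Since $\omega_0$ and $\omega_1$ are linearly independent at every point, $[v_0,v_1]=0$.

The flows $\Theta_0$ and $\Theta_1$ of $v_0$ and $v_1$ thus commute, and $\Theta^y=\Theta_0^{y_0}\circ\Theta_1^{y_1}$ defines an action of $\R^2$ on $\T^2$. For each $x\in\T^2$, the map $y\mapsto\Theta^y(x)$ sends $\partial_i$ to $v_i$, so it is a local diffeomorphism. It follows that stabilizers are discrete and orbits are open. As $\T^2$ is connected, there is only one orbit.

Fix $x$ and let $\Lambda$ be its stabilizer. The induced map $\R^2/\Lambda\to\T^2$ is a bijective local diffeomorphism, hence a diffeomorphism. In particular, $\R^2/\Lambda$ is compact, so the discrete subgroup $\Lambda$ is a lattice of rank two. The inverse diffeomorphism carries $u_i=a_iv_i$ to $a_i\partial_i$, where $a_i$ is now regarded as a function on $\R^2/\Lambda$.
\end{proof}

\begin{thebibliography}{BLBMZ15}

\bibitem[Arn89]{Arnold}
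V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem[BH12]{BH}
Y.~Bakhtin and T.~Hurth, Invariant densities for dynamical systems with random switching, \emph{Nonlinearity} 25 (2012), 2937--2952.

\bibitem[BHLM18]{BHLM}
Y.~Bakhtin, T.~Hurth, S.~D. Lawley and J.~C. Mattingly, Smooth invariant densities for random switching on the torus, \emph{Nonlinearity} 31 (2018); arXiv:1708.01390.

\bibitem[BHLM21]{BHLM2}
Y.~Bakhtin, T.~Hurth, S.~D. Lawley and J.~C. Mattingly, Singularities of invariant densities for random switching between two linear ODEs in 2D, \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021); arXiv:2009.01299.

\bibitem[BHM15]{BHM}
Y.~Bakhtin, T.~Hurth and J.~C. Mattingly, Regularity of invariant densities for 1D-systems with random switching, \emph{Nonlinearity} 28 (2015), 3755--3787.

\bibitem[BLBMZ15]{BLMZ}
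M.~Bena\"im, S.~Le~Borgne, F.~Malrieu and P.-A. Zitt, Qualitative properties of certain piecewise deterministic Markov processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1040--1075.

\bibitem[BT22]{BTfast}
M.~Bena\"im and O.~Tough, Regularity of the stationary density for systems with fast random switching, arXiv:2212.03632.

\bibitem[BT25]{BT}
M.~Bena\"im and O.~Tough, On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching, \emph{Probab. Theory Related Fields} 192 (2025), 1283--1324; arXiv:2310.17543.

\bibitem[Dav93]{Davis}
M.~H.~A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem[Hah25]{Hahn}
L.~Hahn, Invariant-measure regularity for one-dimensional PDMPs with applications to shape transitions in run-and-tumble particle systems, arXiv:2506.02274.

\bibitem[Kmi12]{Kmit}
I.~Kmit, Smoothing effect and Fredholm property for first-order hyperbolic PDEs, arXiv:1202.6282.

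\bibitem[Kol53]{Kolmogorov}
A.~N. Kolmogorov, On dynamical systems with an integral invariant on the torus, \emph{Dokl. Akad. Nauk SSSR} 93 (1953), 763--766.

\bibitem[Tas97]{Tassa}
T.~Tassa, Homogenization of two-dimensional linear flows with integral invariance, \emph{SIAM J. Appl. Math.} 57 (1997), 1390--1405.

\end{thebibliography}

\end{document}
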